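# Averaging through repeated separatrix crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neishtadt's averaging theorem describes one separatrix crossing, and leaves open whether consecutive crossings are independent. We prove that they are, under an explicit condition that is open and dense. The slow motion then converges to a Markov process, even when the number of crossings grows like $o(|\ln\varepsilon|/\ln|\ln\varepsilon|)$. We also find the limit law of the $\varepsilon|\ln\varepsilon|$ error of averaging, and sharpen the probability estimate for one crossing.

## 1. Introduction

We study
$$\dot q=E_p+\varepsilon f_1,\qquad \dot p=-E_q+\varepsilon f_2,\qquad \dot z=\varepsilon f_3,\qquad z\in\mathbb R^d,\tag{1}$$
where the Hamiltonian $E(p,q,z)$ has a figure-eight separatrix. Throughout, $L=\ln(1/\varepsilon)$ and $\tau=\varepsilon t$.

**Known results.** Neishtadt [1, Theorem 1] justified averaging through one crossing, with accuracy $O(\varepsilon L)$ outside a set of volume $O(\varepsilon^r)$ for any $r$. For initial data in a box of size $\delta>\sqrt\varepsilon$, he obtained the capture probabilities with error $O(\delta+\varepsilon L/\delta)$.

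Later work also treats one crossing. Neishtadt and Okunev computed the phase at the crossing with error $O((\varepsilon L)^{1/3})$ [2], and extended averaging to two-frequency systems [3]. Neishtadt [4] derived a formula for the jump of the slow variables in (1), without an error estimate. For Hamiltonian perturbations the jump formula is classical [5–7].

For several crossings, [1, Remark 7] calls independence "an important open question" and conjectures that it typically holds. Some hypothesis is necessary. Crossings can be correlated in symmetric Hamiltonian systems [8], which may have stability islands [9]. For planar systems with several saddles, added noise produces a Markov limit, but random initial data need not [10]. Independence is commonly assumed in the study of adiabatic chaos, for example in [11]. I know of no proof of it for (1).

**New results.**

- The main result, Theorem 2, proves independence of consecutive crossings, with a rate, under a twist condition. Proposition 5 shows that this condition is open and dense. Together they prove the conjecture in [1, Remark 7].
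- Corollary 3 gives the limit law of the error of averaging.
- Theorem 1 extends the accuracy estimate to any number of crossings in any direction. It has an exponential tail bound and a rigorous remainder for the leading term of the jump.
- Theorem 4 improves $O(\delta+\varepsilon L/\delta)$ to $O(\delta^2+\varepsilon/\delta)$.
- Theorem 6 proves independence of outcomes in the symmetric case, where the twist condition fails, under a nonresonance condition.
- Corollary 7 is a central limit theorem for the adiabatic invariant of a modulated pendulum.

We assume $C^\infty$ data, whereas [1] needs only $E\in C^3$ and $f\in C^2$.

The idea that the logarithmic jump stretches phases is a familiar heuristic in adiabatic chaos. We turn it into a derivative estimate and then apply Dolgopyat's method of standard pairs, in the spirit of [12]. The use of Fenichel coordinates and the flux bound for the exceptional set come from [1].

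## 2. Statements

### Setting

Let $E$ and $f(p,q,z,\varepsilon)$ be smooth. Some coordinates may be angles. For each $z$, the unperturbed system has a saddle $S(z)$ with eigenvalues $\pm\lambda(z)$, $\lambda>0$, and two loops $l_1,l_2$ on which $E=0$. Next to the loops lie three annuli of periodic orbits: $G_1$ and $G_2$, where $E<0$, and $G_3$, where $E>0$. Put
$$\chi=(E_qf_1+E_pf_2+E_zf_3)\big|_{\varepsilon=0},\qquad \Theta_j=-\oint_{l_j}\chi\,dt\ \ (j=1,2),\qquad \Theta_3=\Theta_1+\Theta_2,$$
$$w=(z,\tau),\qquad v(z)=f_3(S(z),z,0),\qquad \beta=(v,1)/\lambda .$$

The *slow space* consists of triples $(\nu,h,z)$, where $h$ is a value of $E$ in $G_\nu$. Its three sheets are glued along $h=0$, and it carries the path metric. Let $Y^\varepsilon(\tau)$ be the slow point, at time $\tau/\varepsilon$, of the solution of (1) with initial value $X$. The averaged system is
$$\frac{dh}{d\tau}=\frac1T\oint\chi\,dt,\qquad \frac{dz}{d\tau}=\frac1T\oint f_3|_{\varepsilon=0}\,dt,$$
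where $T$ is the period. We call its solutions within one sheet *arcs*.

Suppose $\Theta_1\Theta_2\Theta_3\ne0$ at $z$. Call $G_j$ ($j=1,2$) *outgoing* if $\Theta_j>0$, and $G_3$ outgoing if $\Theta_3<0$. The other regions are *incoming*. A *branch* is a continuous concatenation of arcs that passes from an incoming to an outgoing region at each crossing of $h=0$. Its *itinerary* is its sequence of regions $\nu_0,\nu_1,\dots$

For $\mu$ incoming and $\nu$ outgoing, set
$$g_{\mu\nu}=\min(|\Theta_\mu|,|\Theta_\nu|),\qquad P_{\mu\nu}=g_{\mu\nu}/|\Theta_\mu| .$$
Then $\sum_\nu P_{\mu\nu}=1$. When $\Theta_1,\Theta_2>0$, this is the usual formula $P_{3j}=\Theta_j/\Theta_3$. The *random branch* is the Markov process that follows arcs and, at each crossing, chooses the next region afresh with probabilities $P_{\mu\nu}$.

For $0\le\xi\le1$ define
$$D_{\mu\nu}(\xi)=\begin{cases}\big(g_{\mu\nu}\xi-\tfrac12|\Theta_j|\big)\big(2|\Theta_3|^{-1}-|\Theta_j|^{-1}\big),&\{\mu,\nu\}=\{3,j\},\\[2pt] g_{\mu\nu}\,\xi\,\big(|\Theta_1|^{-1}+|\Theta_2|^{-1}\big),&\{\mu,\nu\}=\{1,2\}.\end{cases}$$

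Suppose the arc that leaves the separatrix at $z$ into $G_\nu$ returns to it. Define
$$\Phi_\nu(z)=\int_{\rm arc}\frac{d\tau}{T},\qquad \kappa_\nu(z)=v(z)\cdot\nabla\Phi_\nu(z).$$
Thus $\Phi_\nu/\varepsilon$ is approximately the number of turns between the two crossings. Section 4 shows that $\Phi_\nu$ is smooth.

### Hypotheses

Fix a compact set $\mathcal Y$ of initial slow points and a time $K>0$. Write $K_1=1+K$.

**(T) Transversality.** There are a compact set $\mathcal K$ and $M\ge1$ with the following properties. Every branch from $\mathcal Y$ starts at $|h|\ge1/M$, exists for $\tau\le K+1/M$, and stays in $\mathcal K$. During this time none of its arcs lasts longer than $M$, and $\min_\nu|\Theta_\nu|\ge1/M$ whenever $|h|\le1/M$.

**(Tw) Twist.** For each of these arcs that both begins and ends on the separatrix, $|(\Theta_1-\Theta_2)\kappa_\nu|\ge1/M$ at its starting point.

For fixed $K$, these are quantitative forms of the conditions $\Theta_1\Theta_2\Theta_3\ne0$ and $(\Theta_1-\Theta_2)\kappa_\nu\ne0$ at the crossings. In the situation of [1], (T) holds and (Tw) is vacuous.

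Constants $C,c$ and those in $O(\cdot)$ depend on $E,f,\mathcal K,M$, **but not on $K$**. We always take $\varepsilon$ sufficiently small.

### Results

**Theorem 1 (accuracy).** Assume (T). There is $C$ such that the following holds whenever $s\ge1$ and $e^{CK_1}\varepsilon(L+s)\le1$. For all initial data over $\mathcal Y$, outside a set of volume at most $e^{CK_1-s}$:

(a) Some branch $\bar Y^\varepsilon$ starting at $Y^\varepsilon(0)$ satisfies
$$\sup_{\tau\le K}\operatorname{dist}(Y^\varepsilon(\tau),\bar Y^\varepsilon(\tau))\le e^{CK_1}\varepsilon(L+s).$$

(b) There are arcs $\gamma_0,\gamma_1,\dots$, with $\gamma_0$ starting at $Y^\varepsilon(0)$, such that $Y^\varepsilon=\gamma_k+O(\varepsilon)$ between crossings $k$ and $k+1$, outside any fixed neighbourhood of the separatrix. There are also *pseudo-phases* $\xi_k\in[0,1]$, defined in Section 5, such that the end $w_k^-$ of $\gamma_{k-1}$ and the start $w_k^+$ of $\gamma_k$ satisfy
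$$w_k^+=w_k^-+\varepsilon L\,D_{\nu_{k-1}\nu_k}(\xi_k)\,\beta+O(\varepsilon s).\tag{2}$$
The coefficients are evaluated at $w_k^-$.

Taking $s=rL$ gives the orders of accuracy and exceptional volume in [1]. By the itinerary of a solution we mean that of $\bar Y^\varepsilon$.

From now on $X$ is random, with a density $\psi$ supported over $\mathcal Y$. We write $\|\psi\|_{BV}$ for its $L^1$ norm plus its total variation.

**Theorem 2 (independence).** Assume (T) and (Tw). On one probability space one can realise

- the initial point $X$,
- the random branch $\bar Y$, with the same initial law as $Y^\varepsilon$,
- independent uniform variables $U_1,U_2,\dots$ on $[0,1]$, independent of $\bar Y$,

so that the following holds with probability at least
$$1-C\Big(\varepsilon\|\psi\|_{BV}+K_1\frac{\ln L}{L}\Big).$$
The conclusions of Theorem 1 hold with $s=\ln L$. The solution makes the same choices of region as $\bar Y$. Finally,
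$$\sup_{\tau\le K}\operatorname{dist}(Y^\varepsilon(\tau),\bar Y(\tau))\le e^{CK_1}\varepsilon L,\qquad |\xi_k-U_k|\le C/L\ \text{ at every crossing up to time }K.$$

If the hypotheses hold for all $K$ with the same $\mathcal K$ and $M$, one may take any $K=o(L/\ln L)$. The distance is then at most $\varepsilon^{1-o(1)}$.

Call $\nu_0,\dots,\nu_n$ *admissible* if every point of $\mathcal Y$ has a branch that begins with this itinerary and makes these $n$ crossings before time $K$. The crossing points $z_1,\dots,z_n$ are then functions of the initial point.

**Corollary 3.** Assume (T) and (Tw), and fix $K$ and $\psi\in BV$.

(a) For every admissible itinerary,
$$\mathbb P(\text{the itinerary begins with }\nu_0,\dots,\nu_n)=\int\prod_{k=1}^nP_{\nu_{k-1}\nu_k}(z_k)\,\psi\,dX+O\Big(\frac{\ln L}L\Big).\tag{3}$$

(b) For each $\tau\le K$, in the coordinates $(h,z)$,
$$\frac{Y^\varepsilon(\tau)-\bar Y^\varepsilon(\tau)}{\varepsilon L}\ \Longrightarrow\ \sum_kD_{\nu_{k-1}\nu_k}(U_k)\,\Xi_k(\tau).$$
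The sum runs over the crossings $w_k$ of $\bar Y$ before time $\tau$. The vector $\Xi_k(\tau)$ is the derivative at $t=0$ of the position at time $\tau$, when the branch is restarted from $w_k+t\beta$ with the same itinerary.

**Theorem 4 (one crossing).** Assume (T), and let $\mu,\nu$ be admissible. The first crossing leads to $G_\nu$ with probability
$$\int P_{\mu\nu}(z_1)\,\psi\,dX+O(\varepsilon\|\psi\|_{BV}+\varepsilon L^2).$$
In particular, let $X$ be uniform in the box $U^\delta$ of [1], which has radius $\delta$ in action, angle and $z$ about a point $\hat X$. Then this probability is $P_{\mu\nu}(z_1(\hat X))+O(\delta^2+\varepsilon/\delta)$.

**Proposition 5 (genericity).** Fix $E$ and $K$, and let $d\ge1$. Consider the pairs $(f,Y_0)$ for which (T) holds with $\mathcal Y=\{Y_0\}$ and no branch crosses exactly at time $K$. Among them, those satisfying (Tw) for some $M$ form an open dense set, in the $C^\infty$ topology on $f$.

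Along an admissible itinerary, let $\Psi_k=\int d\tau/T$ over the arc ending at the $k$-th crossing. It is a function of the initial slow point.

**Theorem 6 (symmetric case).** Assume (T) and $\Theta_1\equiv\Theta_2$, and fix $K$ and an admissible itinerary. Suppose that $d\Psi_1,\dots,d\Psi_n$ are linearly independent over $\mathbb Q$ at almost every point. Then (3) holds with error $o(1)$ for every density $\psi\in L^1$.

## 3. The return map

Put $\ell=\ell(h)=1+\ln^+(1/|h|)$. We write $O_*(R)$ for a function of $(h,w)$ that is $O(R)$ together with its derivatives $(h\partial_h)^a\partial_w^\alpha$, up to a fixed order that can be taken as large as needed. These bounds multiply. The bounds used below are also preserved by substitutions $h\mapsto hr$, $w\mapsto w+O_*(1)$, where $r=O_*(1)$ and $\frac12\le r\le2$.

Near the saddle choose coordinates $x,y$, smooth in $z$, in which $E=xy$ and the $x$-axis is stable. We use Fenichel's theorem [13] in the following form, as in [1, Lemma 4.1]. Over a compact set of $z$, the manifolds $\{y=0\}$ and $\{x=0\}$ persist as locally invariant graphs of (1). These graphs have any prescribed finite smoothness in all variables, including $\varepsilon$.

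Straighten these graphs by a diffeomorphism $\mathrm{id}+O(\varepsilon)$ that preserves $z$ and is the identity outside a small neighbourhood of the saddle. The system keeps the form (1). The function $\chi$ changes by a derivative along the unperturbed flow, so the averaged system and the $\Theta_\nu$ are unchanged. Slow points move by $O(\varepsilon)$, and the initial data do not move. We may therefore assume that, for $|x|,|y|\le2r$,
$$\dot x=-x(\lambda_1+\varepsilon a_1),\qquad \dot y=y(\lambda_1+\varepsilon a_2).\tag{4}$$
Here $\lambda_1(x,y,z)>0$, $\lambda_1(0,0,z)=\lambda$, and $a_1,a_2$ have bounded derivatives.

Let $\Sigma_i$ be a short segment of $\{|x|=r\}$ across $l_i$. Extend these two segments to disjoint sections, transverse to the periodic orbits of $G_i$ and $G_3$. A *state* $(i,h,w)$ is a point of $\Sigma_i$ together with the slow time. A *step* takes a state to the next state on its orbit. A step from $\Sigma_i$ ends on $\Sigma_j$, where $j=i$ if $h<0$ and $j=3-i$ if $h>0$. This rule is exact because the axes in (4) are invariant.

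**Lemma A.** For $h\neq0$ and $\varepsilon\ell(h)\le c$, a step has the form
$$h'=h+\varepsilon A+O_*(\varepsilon^2\ell),\qquad w'=w+\varepsilon B+O_*(\varepsilon^2\ell^2),$$
$$A=-\Theta_j(z)+O_*(|h|\ell),\qquad B=\beta(z)\ln\frac1{|h|}+b(z)+O_*(|h|\ell).$$
Here $b$ is smooth, and $(A,B)$ is the integral of $(\chi,f_3,1)$ along the unperturbed step.

*Proof.* Away from $h=0$ this is smooth dependence on parameters. For small $h$, consider first the passage from $|x|=r$ to $|y|=r$. The four quadrants are treated alike, so take $x,y>0$. Put $t_1=\ln(r^2/h)$ and write
$$y=re^{t-t_1},\qquad x=re^{\zeta-t},\qquad 0\le t\le t_1 ,$$
so that $xy=he^\zeta$. By (4), in this new time $W=(\zeta,w)$ solves
$$dW/dt=\varepsilon F(re^{\zeta-t},re^{t-t_1},w,\varepsilon),\qquad \zeta(0)=0,$$
where $F=(a_2-a_1,f_3,1)/(\lambda_1+\varepsilon a_2)$.

The right side and its derivatives in $(W,t,t_1)$ are $O(\varepsilon)$, and $\varepsilon t_1$ is small. Apply Gronwall's inequality to the equation and its variational equations. This gives $W(t)-W(0)=O(\varepsilon\ell)$, with the same bound for derivatives in $(t,t_1,w(0))$. Since $h\partial_h=-\partial_{t_1}$,
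$$W(t_1)-W(0)=\varepsilon\int_0^{t_1}F(re^{-t},re^{t-t_1},w(0),0)\,dt+O_*(\varepsilon^2\ell^2).$$

Write $F|_{\varepsilon=0}=F_0(w)+xF_1(x,w)+yF_2(y,w)+xyF_3(x,y,w)$. The integral becomes
$$t_1F_0+\int_{h/r}^r(F_1+F_2)(x,w)\,dx+O_*(h\ell)=F_0\ln\frac1h+\tilde b(z)+O_*(h\ell).$$
The $w$-component of $F_0$ is $\beta$. The exit energy is $he^{\zeta(t_1)}=h+\varepsilon O_*(h\ell)+O_*(\varepsilon^2h\ell^2)$.

The rest of the step avoids the saddle. It has the form $\mathrm{id}+\varepsilon H(h,w,\varepsilon)$, with $H$ smooth across $h=0$. Since $\chi$ vanishes on the axes, the energy component of $H(0,w,0)$ is $-\Theta_j$. Composing the two maps gives the expansions. Differentiating in $\varepsilon$ at fixed $h\ne0$ identifies $(A,B)$. ∎

## 4. Motion along an arc

Let $m_1=m_2=1$ and $m_3=2$. A *turn* in $G_\nu$ consists of $m_\nu$ steps. The averaged vector field in $(h,w)$, multiplied by $T$, is $V_\nu=(A_\nu,B_\nu)$, where by Lemma A
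$$A_\nu=-\Theta_\nu+O_*(|h|\ell),\qquad B_\nu=m_\nu\beta\ln\frac1{|h|}+b_\nu+O_*(|h|\ell).$$

Choose a small constant $h_0$. By (T), an arc in the collar $|h|\le2h_0$ moves monotonically to or from the separatrix, and traverses the collar in time less than $1/(4M)$. Each traversal also takes time at least $c$. Hence a branch has at most $CK_1$ crossings.

We divide an arc at the point where it first reaches $|h|=h_0$ into a *departure part* and an *arrival part*. The initial arc has only an arrival part. We follow the crossings that occur up to time $K+1/(2M)$. After the last departure part, a branch stays away from the separatrix until time $K$, and classical averaging applies.

### Flow-box coordinates

Near either part of an arc, let $\omega(h,w)$ be the value of $w$ at the corresponding endpoint on the separatrix. Let $\sigma(h,w)$ be the signed time that $V_\nu$ takes to reach this endpoint. Then $V_\nu\omega=0$ and $V_\nu\sigma=-1$. In the collar,
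$$\sigma=\frac h{\Theta_\nu}+O_*(h^2\ell),\qquad \omega=w+\frac{m_\nu\beta}{\Theta_\nu}h\ln\frac1{|h|}+c_\nu(z)h+O_*(h^2\ell^2).\tag{5}$$

To prove (5), parametrise the arc by the energy $he^{-t}$, $t\ge0$. Then
$$dw/dt=-he^{-t}(B_\nu/A_\nu)(he^{-t},w).$$
The right side and its derivatives in $(\ln|h|,w)$ are $O(|h|e^{-t}(\ell+t))$. Gronwall's inequality gives $w(t)-w(0)=O_*(|h|\ell)$, uniformly in $t$. Substituting into $\sigma=-\int_0^hA_\nu^{-1}dh$ and $\omega=w-\int_0^hB_\nu A_\nu^{-1}dh$ gives (5).

It follows that $(\sigma,\omega)$ are local coordinates, and that tangent vectors satisfy
$$|\delta h|\le C(|\delta\sigma|+|h||\delta\omega|),\qquad |\delta w|\le C(\ell|\delta\sigma|+|\delta\omega|).\tag{6}$$
Outside the collar these coordinates are uniformly smooth, because arcs have bounded duration.

On an arc joining two crossings, the departure coordinates $(\sigma^+,\omega^+)$ and arrival coordinates $(\sigma^-,\omega^-)$ are related by
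$$\sigma^-=\sigma^++\Phi_\nu(\omega^+),\qquad \omega^-=\mathcal R_\nu(\omega^+).\tag{7}$$
Here $\mathcal R_\nu$ sends the start of an arc to its end. Comparing the two charts at $|h|=h_0$ shows that $\Phi_\nu$ is smooth and that $\mathcal R_\nu$ is a local diffeomorphism, with uniform bounds.

For states on $\Sigma_i$ define the corrected endpoint
$$\Omega=\omega+\varepsilon\Big(\frac{m_\nu\Theta_i\,\beta}{2\Theta_\nu}\Big)(\omega)\,\ln\frac1{|h|}.$$

**Lemma B.** There is $C_0$ with the following property. Consider $n$ consecutive turns along an arrival or departure part, starting on $\Sigma_i$ and staying in $|h|\ge C_0\varepsilon$.

(a) Each turn lowers $\sigma$ by $\varepsilon+O(\varepsilon^2\ell)$. In total, $\sigma$ changes by $-n\varepsilon+O(\varepsilon)$ and $\Omega$ changes by $O(\varepsilon)$.

(b) In the coordinates $(\sigma,\omega)$, the differential of the $n$-turn map is
$$\begin{pmatrix}1&0\\O(1)&I\end{pmatrix}+O(\varepsilon L^2).\tag{8}$$

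*Proof.* For large $C_0$, a turn changes $h$ by a factor between $\frac12$ and $2$. Put $R=\varepsilon^2\ell^2+\varepsilon^3h^{-2}$. We claim that the increments over one turn are
$$\Delta\sigma=-\varepsilon+O_*(\varepsilon^2\ell),\qquad \Delta\omega=-\frac{\varepsilon^2m_\nu\Theta_i\beta}{2h}+O_*(R).\tag{9}$$
Outside the collar this is immediate, so we work in the collar.

If $\nu=3$ and $j=3-i$, the first step increases $\ln(1/|h|)$ by $\varepsilon\Theta_j/h+O_*(\varepsilon\ell+\varepsilon^2h^{-2})$. Thus, for every $\nu$, Lemma A gives
$$\Delta h=\varepsilon A_\nu+O_*(\varepsilon^2\ell),\qquad \Delta w=\varepsilon B_\nu+\varepsilon^2(\Theta_\nu-\Theta_i)\beta/h+O_*(R).$$
By (5),
$$\sigma_h,\sigma_{hw}=O_*(1),\qquad \sigma_w,\sigma_{ww}=O_*(|h|),\qquad \sigma_{hh}=O_*(\ell),$$
$$\omega_h,\omega_{hw}=O_*(\ell),\quad \omega_w=I+O_*(|h|\ell),\quad \omega_{ww}=O_*(1),\quad \omega_{hh}=-\frac{m_\nu\beta}{\Theta_\nu h}+O_*(\ell^2).$$

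Apply Taylor's formula with second-order integral remainder, using $V_\nu\sigma=-1$ and $V_\nu\omega=0$. This gives the first formula in (9). Up to $O_*(R)$, the linear term of $\Delta\omega$ is $\varepsilon^2(\Theta_\nu-\Theta_i)\beta/h$, and the quadratic term is $-\varepsilon^2m_\nu\Theta_\nu\beta/(2h)$. Their sum gives the second formula.

A turn increases $\ln(1/|h|)$ by $\varepsilon\Theta_\nu/h+O(\varepsilon\ell+\varepsilon^2h^{-2})$. The correction in $\Omega$ therefore cancels the main term of $\Delta\omega$, and $\Delta\Omega=O(R)$.

There are $O(1/\varepsilon)$ turns. In the collar, $|h|$ changes monotonically, with increments comparable to $\varepsilon$. Summing over the turns,
$$\sum\varepsilon^2\ell^2=O(\varepsilon),\qquad \sum\varepsilon^2h^{-2}=O(1),\qquad \sum\varepsilon^2\ell/|h|=O(\varepsilon L^2).$$
This proves (a). By induction on the turns, it also shows that the orbit stays in the chart.

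By (6) and (9), the differential of one turn is
$$I+\begin{pmatrix}O(\varepsilon^2\ell/|h|)&O(\varepsilon^2\ell)\\O(\varepsilon^2h^{-2})&O(\varepsilon^2/|h|)\end{pmatrix}.$$
The norms of the perturbations have bounded sum, so all partial products are bounded. Deleting every entry of the perturbations except the lower left one therefore changes the product by $O(\varepsilon L^2)$. This proves (b). ∎

## 5. The crossing

Put $\eta=h/\varepsilon$. Consider a state in an incoming region $G_\mu$ with $C_0\le|\eta_0|\le C_1$. Here $C_1$ is any fixed constant, and we take $C_0>10\max|\Theta_\nu|$. Freeze $\Theta_\nu$ and $\beta$ at this state.

Suppose the following states satisfy $|\eta_n|\ge e^{-s}$, where $s\geq1$ and $\varepsilon(L+s)\le c$. For a bounded number of steps, Lemma A gives
$$\eta_{n+1}=\eta_n-\Theta_j+O(\varepsilon(L+s)),\qquad w_{n+1}=w_n+\varepsilon L\beta+O(\varepsilon s),\tag{10}$$
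where the step ends on $\Sigma_j$. The *model* is the recursion $\eta_{n+1}=\eta_n-\Theta_j$, with the same rule for choosing $j$.

We first list the possible passages. Write $j'=3-j$. By (10), an orbit can enter $G_j$ only if $\Theta_j>0$, and it then moves steadily into $G_j$. In $G_3$, two steps lower $\eta$ by approximately $\Theta_3$.

So an orbit coming from $G_3$ enters an outgoing $G_j$. An orbit coming from $G_j$ reaches a positive value of $\eta$. If the next value is negative, the orbit has entered $G_{j'}$. If the next value is positive, then $\Theta_3<0$, and the orbit moves steadily into $G_3$.

In each case, after a fixed number $n_1$ of steps the orbit is in an outgoing region $G_\nu$, with $C_0\le|\eta_{n_1}|\le C$. Up to the error in (10), three consecutive values of $\eta$ are as follows.

| Passage | Values | Signs |
|---|---|---|
| $3\to j$ | $\Theta_3-y,\quad \Theta_j-y,\quad -y$ | $+,+,-$ |
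| $j\to3$ | $-y,\quad -\Theta_j-y,\quad -\Theta_3-y$ | $-,+,+$ |
| $j\to j'$ | $y+\Theta_j,\quad y,\quad y-\Theta_{j'}$ | $-,+,-$ |

The entry $\pm y$ defines $y$. In the model, the signs in a row are as shown exactly when $0<y<g_{\mu\nu}$. We define the **pseudo-phase** by $\xi=\min(1,y/g_{\mu\nu})$.

**Lemma C.**

(a) In the model, let $\eta_0$ be uniform on an interval of length $|\Theta_\mu|$ in the above range. Then the outcome is $\nu$ with probability $P_{\mu\nu}$, and $\xi$ is uniform and independent of the outcome.

(b) The values of $\Omega$ before and after the $n_1$ steps satisfy
$$\Omega^+-\Omega^-=\varepsilon LD_{\mu\nu}(\xi)\beta+O(\varepsilon s).$$

(c) Suppose all $|\eta_n|\ge\rho$, where $1/L\le\rho\le1$. From arrival to departure coordinates, the differential of the $n_1$ steps is
$$\begin{pmatrix}\Theta_\mu/\Theta_\nu&0\\ Lk_{\mu\nu}\beta+O(1/\rho)&I\end{pmatrix}+O(\sqrt\varepsilon),\qquad k_{\mu\nu}=\frac{m_\nu\Theta_\mu-m_\mu\Theta_\nu}{\Theta_\nu}=\pm\frac{\Theta_1-\Theta_2}{\Theta_\nu}.\tag{11}$$

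*Proof.* (a) The incoming values on $\Sigma_j$ form an arithmetic progression with difference $|\Theta_\mu|$ and uniformly distributed offset. A row of the table occurs with a given $y\in(0,g_{\mu\nu})$ exactly when this progression contains the first entry of the row. Indeed, all earlier values then have the incoming sign. Thus $(\nu,y)$ has density $1/|\Theta_\mu|$ on $0<y<g_{\mu\nu}$.

(b) Put $\Gamma_\nu(i,\eta)=m_\nu(\eta+\Theta_i/2)/\Theta_\nu$. By (5), at the first and last states
$$\Omega=w+\varepsilon L\beta\,\Gamma+O(\varepsilon s),$$
where $\Gamma$ is the function belonging to the region of the state.

A model step from a state in $G_\nu$ lowers $\Gamma_\nu$ by exactly $1$. By (10), this cancels the increment of $w$, up to $O(\varepsilon s)$. So only the changes from one function $\Gamma$ to another contribute. At the first state $(j,\eta)$ in a new region, the change is
$$\pm\Big(\eta+\frac{\Theta_j}2\Big)\Big(\frac1{\Theta_j}-\frac2{\Theta_3}\Big),$$
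with the plus sign on entering $G_j$ and the minus sign on leaving it.

For the first two rows of the table this equals $(y-|\Theta_j|/2)(2/|\Theta_3|-1/|\Theta_j|)$. For the third row, the two contributions add up to $y(1/\Theta_{j'}-1/\Theta_j)$. In each case the result is $D_{\mu\nu}(\xi)+O(\varepsilon(L+s))$.

(c) By Lemma A, the differential of each step in the coordinates $(h,w)$ is
$$\begin{pmatrix}1&0\\O(1/\rho)&I\end{pmatrix}+O(\varepsilon L^3).$$
By (5), the differential of the chart $(\sigma,\omega)$ at the last state is
$$\begin{pmatrix}1/\Theta_\nu&0\\Lm_\nu\beta/\Theta_\nu+O(1)&I\end{pmatrix}+O(\varepsilon L^2).$$
The same formula holds at the first state, with $\mu$ in place of $\nu$. Multiply the matrix of the last chart, the step matrices, and the inverse matrix of the first chart. The total error is $\varepsilon$ times a bounded power of $L$, which gives (11). ∎

### Proof of Theorem 1

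Exclude the initial data whose orbits reach a state with $|h|<\varepsilon e^{-s}$ before slow time $K+1/M$, while still over a fixed compact neighbourhood of $\mathcal K$. These points of the sections form strips of area $O(\varepsilon e^{-s})$. The divergence of (1) is $O(\varepsilon)$. Flowing the strips backwards for time $K_1/\varepsilon$ therefore sweeps out a volume at most $CK_1e^{CK_1}e^{-s}$. This is the required bound, after increasing $C$.

To each remaining orbit apply Lemmas B and C alternately. For $k\ge1$, let $\gamma_k$ be the arc through the first state with $|h|\ge h_0$ after crossing $k$. Away from the separatrix, $\Omega=\omega+O(\varepsilon)$. So by Lemma B(a), on each part of $\gamma_k$ the value of $\Omega$ is within $O(\varepsilon)$ of the corresponding endpoint. Lemma C(b) now gives (2).

A state covered by Lemma B is thus within $O(\varepsilon\ell)$ of the curve $\gamma_k$ in $(h,w)$-space. Arcs are uniformly Lipschitz in $\tau$, so the same bound holds at equal times. During a step, the slow point moves by $O(\varepsilon\ell)$. This proves (b). It also shows that the whole orbit, including the boundedly many steps of each crossing, is within $O(\varepsilon(L+s))$ of these arcs.

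Let $\bar w_k$ be the crossing points of the branch with the same initial point and the same choices. Then $\bar w_{k+1}=\mathcal R_{\nu_k}(\bar w_k)$ and $w_{k+1}^-=\mathcal R_{\nu_k}(w_k^+)$. By (2) and induction,
$$|w_k^\pm-\bar w_k|\le C^k\varepsilon(L+s).$$
Since $k\le CK_1$, this proves (a). The smallness assumption in the theorem keeps the orbit in the charts of the branch, which justifies each stage of the induction. ∎

## 6. Independence

Fix a constant $u_0$ so large that $\sigma\ge(u_0-2)\varepsilon$ implies $|h|\ge C_0\varepsilon$ on arrival parts.

A *standard curve* is a $C^1$ curve of states on one section, in an arrival chart, with two properties:

- It is parametrised by $u=\sigma/\varepsilon$, which runs over an interval with right endpoint $u_0$ and length within $\varepsilon L^2$ of $1$.
- It satisfies $|d\omega/d\sigma|\le Q$, where $Q$ is a large constant chosen below.

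Its *uniform measure* is normalised Lebesgue measure in $u$.

By (6), $w$ varies by $O(\varepsilon L)$ along a standard curve. Freeze the coefficients at one of its points. Then $\eta_0=\Theta_\mu u+O(\varepsilon L)$. We associate with $u$ the model orbit starting at $\Theta_\mu u$.

The first $n_1$ model values have the form $\Theta_\mu u-a\Theta_1-b\Theta_2$, with bounded nonnegative integers $a,b$. Let $\rho(u)$ be the distance from $u$ to the finite set of zeros of these expressions, truncated at $1$. Induction in (10) gives the following fact.

**Comparison.** If $\rho(u)\ge C\varepsilon L$, the true and model orbits have the same signs, and their values differ by $O(\varepsilon L)$. In particular $|\eta_n|\ge c\rho(u)$.

We also need a way to produce standard curves.

**Cutting.** Consider an interval of orbits on an arrival part, starting with $\sigma>u_0\varepsilon$. Let $\sigma_n$ be the value of $\sigma$ after $n$ turns. Suppose that the derivatives of all the $\sigma_n$ with respect to the parameter have one strict sign, and that $|d\omega_n/d\sigma_n|\le Q$. Stop each orbit at the first $n$ with $\sigma_n\le u_0\varepsilon$.

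By monotonicity, the level sets of this stopping index are consecutive intervals. On each of them, except possibly the first and the last, one endpoint has $\sigma_n=u_0\varepsilon$ and the other has $\sigma_{n-1}=u_0\varepsilon$. By Lemma B(a), such an interval is mapped diffeomorphically onto a standard curve.

Finally, suppose a diffeomorphism between intervals has derivative $\text{const}\cdot(1+e(u))$, with $|e|\le\frac12$. By change of variables, the image of the uniform measure satisfies
$$\operatorname{TV}(\text{image},\text{uniform})\le C\cdot(\text{mean of }|e|).\tag{12}$$
Here TV denotes total variation distance.

**Lemma D (first arrival).** Assume (T). The initial data that reach a first crossing can be divided measurably, up to a null set, into curves of length $O(\varepsilon)$, called initial pieces. Each piece is mapped onto a standard curve. Averaged over the pieces, the TV distance between the image of the conditional law of $X$ and the uniform measure is $O(\varepsilon\|\psi\|_{BV}+\varepsilon L^2)$.

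*Proof.* Using a fixed partition of unity in the slow variables, we may work in one flow box. Take coordinates $(\sigma,z_1,\vartheta)$, where $z_1$ is the $z$-component of $\omega$ and $\vartheta$ is the angle measured from a section. Fix $(z_1,\vartheta)$ and vary $\sigma$.

The first state of the orbit is $O(\varepsilon)$-close in $C^1$ to the initial slow point. So (8) gives
$$d\sigma_n/d\sigma=1+O(\varepsilon L^2),\qquad d\omega_n/d\sigma=O(1).$$
For large $Q$, cutting gives pieces of length $O(\varepsilon)$. The two end pieces of each line lie outside the support of the density.

By the one-dimensional Poincaré inequality, integrated over $(z_1,\vartheta)$, replacing the density by its mean on each piece costs $O(\varepsilon\|\psi\|_{BV})$ in $L^1$. Now apply (12). ∎

**Proof of Theorem 4.** On an initial piece $z_1$ is constant, and the corresponding standard curve has $z=z_1+O(\varepsilon L)$. By the comparison and Lemma C(a), the uniform measure gives the outcome $\nu$ probability $P_{\mu\nu}(z_1)+O(\varepsilon L^2)$. Lemma D gives the first assertion.

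For the box, $\|\psi\|_{BV}=O(1/\delta)$. The function $P_{\mu\nu}(z_1)$ is smooth, and the box is centrally symmetric in volume-preserving coordinates. So the mean of this function differs from its central value by $O(\delta^2)$. Finally, $\varepsilon L^2\le\varepsilon^{2/3}\le\delta^2+\varepsilon/\delta$. ∎

The next lemma is the key step. It says that a crossing stretches a standard curve over about $L$ standard curves at the next crossing, with small distortion on average.

**Lemma E (renewal).** Assume (T) and (Tw). For a suitable $Q$, the parameter interval of a standard curve contains disjoint intervals $I_\alpha$, called pieces, with the following properties.

(a) Each piece has length at most $C/L$, and the complement of their union has length at most $C/L$.

(b) On each piece the comparison holds, the outcome is constant, and all $|\eta_n|\ge1/L$.

(c) Each piece is mapped diffeomorphically onto a standard curve at the next crossing. Let $d_\alpha$ be the TV distance between the image of the uniform measure on $I_\alpha$ and the uniform measure on that curve. Then $\sum_\alpha|I_\alpha|\,d_\alpha\le C\ln L/L$.

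For an outcome with no further crossing to follow, (c) is omitted.

*Proof.* Remove the set $\{\rho<C_2/L\}$, where $C_2$ is a large constant. A bounded number of intervals remain, and (b) holds on each. If no crossing follows, it suffices to subdivide the interval into pieces of length at most $1/L$.

Otherwise, follow the tangent vector $(1,d\omega/d\sigma)$. Until $Q$ is chosen, constants are independent of $Q$, provided $Q\le L$. By (11) and (8), at the end of the departure part
$$\delta\sigma^+=O(1),\qquad \delta\omega^+=Lk_{\mu\nu}\beta+O(\rho^{-1}+Q).$$
All these orbits have $\omega^+$ within $O(\varepsilon L)$ of the point where the coefficients were frozen. Apply (7), and then (8) on the arrival part. At every turn of that part,
$$\delta\sigma^-=\Lambda L+O(\rho^{-1}+Q),\qquad |\delta\omega^-|\le C_3L,\qquad \Lambda=k_{\mu\nu}\kappa_\nu/\lambda.\tag{13}$$

The number $\Lambda$ is constant on our interval. By (Tw), $|\Lambda|\ge\Lambda_0$ for a constant $\Lambda_0>0$. Choose $Q\ge2C_3/\Lambda_0$, large enough also for Lemma D. For large $C_2$ and small $\varepsilon$, the error in (13) is at most $\Lambda_0L/2$. Hence $\delta\sigma^-$ has one sign, and $|\delta\omega^-|\le Q|\delta\sigma^-|$.

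We may therefore cut. By (13), all resulting intervals have length $O(1/L)$. Discarding the first and last of them gives (a).

The map from $u$ to the parameter on a new standard curve has derivative $\Lambda L(1+e(u))$, where $|e(u)|\le\min\big(\frac12,\,C/(L\rho(u))\big)$. By (12),
$$\sum_\alpha|I_\alpha|\,d_\alpha\le\frac CL\int_{\rho\ge C_2/L}\frac{du}{\rho(u)}\le C\frac{\ln L}L.\qquad∎$$

### Proof of Theorem 2

We may assume $K_1\le L/\ln L$, since otherwise there is nothing to prove. Then $e^{CK_1}\varepsilon L\le\sqrt\varepsilon$.

A solution determines an initial piece $\alpha_0$, then a point $u_1$ of a standard curve, then the piece $\alpha_1$ containing $u_1$, then a point $u_2$ of the next curve, and so on. We declare failure if some $u_k$ lies in no piece. Until failure, the proof of Theorem 1 applies with $s=\ln L$. So all the curves are within $\sqrt\varepsilon$ of a branch, and Lemma E applies to them.

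Define a second sequence as follows. Take $X'$ with density $\psi$, and let $\alpha_0'$ be its initial piece. Given the past, choose $u_k'$ *uniformly* on the standard curve that is the image of $\alpha_{k-1}'$. Let $\alpha_k'$ be the piece containing $u_k'$.

Let $t_k$ be the TV distance between the laws of $(\alpha_0,\dots,\alpha_{k-1},u_k)$ and $(\alpha_0',\dots,\alpha_{k-1}',u_k')$. Failure and termination are treated as absorbing states. Lemma D gives $t_1\le C(\varepsilon\|\psi\|_{BV}+\varepsilon L^2)$. Applying the true dynamics to both laws does not increase their distance. So Lemma E(c) gives
$$t_{k+1}\le t_k+C\ln L/L .$$
At each stage the second sequence fails with probability $O(1/L)$, and there are at most $CK_1$ stages. The two sequences can therefore be coupled so that, with the probability claimed, neither fails and all their pieces agree.

Let $(\nu_k',\xi_k')$ be the model outcome and model pseudo-phase of $u_k'$. Apply Lemma C(a), conditionally on $X'$ and the past. The law of $(\nu_k',\xi_k')$ is within $O(\sqrt\varepsilon)$ in TV of
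$$P_{\nu_{k-1}',\,\cdot}(z_k)\otimes\operatorname{Unif}[0,1].$$
Here $z_k$ is the crossing point of the branch from $X'$ with the outcomes chosen so far.

By successive maximal couplings, we can identify these pairs with the choices of a random branch $\bar Y$ started at $X'$, and with independent uniform variables $U_k$ that are independent of $\bar Y$. The additional probability of failure is $O(K_1\sqrt\varepsilon)$.

When all the couplings succeed, $u_k$ and $u_k'$ lie in the same piece. Hence $\nu_k=\nu_k'$ and $|\xi_k-U_k|\le C/L$. Also $|X-X'|=O(\varepsilon)$, so the branches $\bar Y^\varepsilon$ and $\bar Y$ are $e^{CK_1}\varepsilon$-close. Theorem 1(a) completes the proof. ∎

### Proof of Corollary 3

The integral in (3) is the probability of the itinerary for $\bar Y$. So (a) follows from Theorem 2.

For (b), note that each crossing time decreases at unit rate when the initial point moves along its arc. Hence $\tau$ is almost surely not a crossing time of $\bar Y$. Near such a branch, the position at time $\tau$ of a chain of arcs is a smooth function of the initial point and the jumps $w_k^+-w_k^-$.

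By Theorem 2, with probability tending to one these jumps equal
$$\varepsilon LD_{\nu_{k-1}\nu_k}(U_k)\beta+O(\varepsilon\ln L).$$
Taylor's formula and Theorem 1(b) give (b). ∎

## 7. Genericity: proof of Proposition 5

There are finitely many arcs to consider. The construction of (5) is uniform for $f$ near a given perturbation. Away from $h=0$, the flow-box coordinates depend continuously on $f$ in $C^0$ and are bounded in $C^2$. They therefore depend continuously on $f$ in $C^1$. So the crossing points and the numbers $\kappa_\nu$ are continuous in $(f,Y_0)$. This proves openness. We prove density in two steps.

*Step 1: making $v\ne0$ and $\Theta_1\ne\Theta_2$ at all crossings.* Choose a perturbation $\tilde f$ with $\tilde f_3$ a nonzero constant and $\tilde\Theta_1-\tilde\Theta_2\equiv1$. The second condition can be arranged by adding a $z$-dependent multiple of $\nabla_{q,p}E$, cut off near a regular point of $l_1$.

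For the perturbations $f+t\tilde f$, the zero sets of $\Theta_1-\Theta_2$ are disjoint for different $t$. The same is true of the zero sets of $v$. So for all but countably many $t$, both of these closed sets are nowhere dense. Fix a small such $t$.

By Section 4, each map $Y_0\mapsto z_k$ is a submersion. A small change of $Y_0$ therefore moves all crossing points off both sets.

*Step 2: making all $\kappa_\nu\ne0$.* Replace $f$ by $f/(1+\phi)$, where $\phi$ is a small smooth function on the slow space, supported away from the separatrix. This only reparametrises the averaged orbits. It preserves $v$, the $\Theta_\nu$ and the points $z_k$, and it replaces $\Phi_\nu$ by $\int(1+\phi)\,d\tau/T$. Hence each $\kappa_\nu$ is an affine function of $\phi$.

This function is not constant. In a small flow box on the departure part, take $\phi=\phi_1(\sigma^+)\phi_2(z^+)$, where $z^+$ is the departure point. Then $\kappa_\nu$ changes by $(v\cdot\nabla\phi_2)\int\phi_1$, which can be made nonzero because $v\ne0$.

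Finitely many proper affine hyperplanes can be avoided by an arbitrarily small $\phi$. ∎

## 8. The symmetric case: proof of Theorem 6

When $\Theta_1\equiv\Theta_2$, a crossing from $G_1$ or $G_2$ has only one possible outcome, and $P_{31}=P_{32}=\frac12$.

Fix $k\le n$ with $\nu_{k-1}=3$. Define $F_\varepsilon(X)=1$ if the first $k-1$ outcomes are the prescribed ones and the $k$-th is $1$. Define $F_\varepsilon(X)=-1$ if they are the prescribed ones and the $k$-th is $2$. Put $F_\varepsilon=0$ otherwise. By Theorem 1 and induction on $k$, it suffices to prove that $\int F_\varepsilon\psi\,dX\to0$.

For $\zeta\in\mathbb R^{d+1}$, let $X+\varepsilon\zeta$ denote translation of $(h,z)$ at fixed angle. Put $e_j=0$ for $j<k$, and $e_k=\frac12$.

**Claim.** For each small $\rho>0$ there is $\theta>0$ with the following property. Suppose that $d\Psi_j(X)\zeta$ is within $\theta$ of $e_j+\mathbb Z$ for all $j\le k$, and that all states of the orbit of $X$ have $|h|\ge\rho\varepsilon$. Then $F_\varepsilon(X+\varepsilon\zeta)=-F_\varepsilon(X)$ for $\varepsilon<\varepsilon_0(\rho,\theta,\zeta)$.

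*Proof.* Let $w_j(X)$ be the $j$-th crossing point of the prescribed branch. We show by induction that, as long as the prescribed itinerary is followed, the two orbits have states on the same section, at the beginning of the $j$-th arrival part, whose differences satisfy
$$\Delta\sigma/\varepsilon=e_j+O_\rho(\theta),\qquad \Delta\omega/\varepsilon=dw_j\,\zeta+O_\rho(\theta).\tag{14}$$
The constants here do not depend on $\zeta$. Terms that tend to zero with $\varepsilon$ are absorbed in $O_\rho(\theta)$.

Away from the separatrix, advancing one orbit by a fixed number of turns changes $\Delta\sigma/\varepsilon$ by an integer plus $o(1)$, and changes $\Delta\omega/\varepsilon$ by $o(1)$. This follows from (9). Since $\Psi_1=\sigma$, it gives (14) for $j=1$.

Suppose (14) holds for some $j<k$. Join the two states by a segment in the coordinates $(\sigma,\omega)$. By (8) and (5), the image of this segment just before the crossing has $\eta$-length $O_\rho(\theta)$. For small $\theta$, (10) shows that all its points cross with the same signs, and with $|\eta_n|\ge\rho/2$. If their common outcome is not the prescribed one, both values of $F_\varepsilon$ are zero.

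Otherwise, integrate (8), (11) and (8) again along the segment. Since $k_{\mu\nu}=0$, the estimates (14) still hold at the end of the departure part. Then (7) gives
$$\Delta\sigma/\varepsilon=d\Psi_{j+1}\zeta+O_\rho(\theta),\qquad \Delta\omega/\varepsilon=dw_{j+1}\zeta+O_\rho(\theta).$$
Advancing one orbit by an integer number of turns gives (14) for $j+1$.

At the $k$-th crossing, the values of $\eta$ on the two orbits differ by $\Theta_3/2+O_\rho(\theta)=\Theta_1+O_\rho(\theta)$. Each step lowers $\eta$ by $\Theta_1+o(1)$. So one orbit takes exactly one more step than the other to reach a negative value. The loops alternate in $G_3$, so the outcomes are opposite. ∎

By Kronecker's theorem, almost every $X$ has a vector $\zeta$ satisfying the conditions on $d\Psi_j$ in the claim. The same vector works in a neighbourhood of $X$. Up to an arbitrarily small $L^1$ error, we can therefore split $\psi$ into finitely many disjointly supported parts $\psi_a$, each with one vector $\zeta_a$.

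Translation is continuous in $L^1$, and $|F_\varepsilon|\le1$. Hence
$$\int\big(F_\varepsilon(X+\varepsilon\zeta_a)-F_\varepsilon(X)\big)\psi_a\,dX\to0 .$$
By the claim, the bracket equals $-2F_\varepsilon(X)$ unless the orbit of $X$ has a state with $|h|<\rho\varepsilon$. By the flux bound in the proof of Theorem 1, such $X$ form a set of volume $O(\rho)$. Therefore
$$\limsup_{\varepsilon\to0}\Big|\int F_\varepsilon\psi\,dX\Big|\le\sup_{\operatorname{vol}Z\le C\rho}\int_Z\psi\,dX .$$
The right side tends to zero with $\rho$. This proves Theorem 6. ∎

## 9. A modulated pendulum

The following example satisfies (T) and (Tw) uniformly for all times. On the cylinder, take
$$H=\tfrac12\big(p-b\,a(z)\big)^2-a(z)^2(1+\cos q),\qquad a(z)=2+\cos z,\qquad \dot z=\varepsilon,$$
with $0<|b|<4/\pi$. Reversing the signs of $p$ and $H$ puts this system in the form (1), with $G_3$ the region of oscillation.

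Define the normalised action by $J=\frac1{16}\oint p\,dq$ for oscillations, and by $J=\int_{-\pi}^{\pi}p\,dq\,/(2\pi b\pm8)$ for the two directions of rotation. It equals $a(z)$ on the separatrices.

**Corollary 7.** Let $\psi\in BV$ have compact support in the part of the oscillation region where $J>1$. Let $N\to\infty$ as $\varepsilon\to0$, with $N\ln L/L\to0$.

(a) The directions of the first $N$ episodes of rotation are within TV distance $O(N\ln L/L)$ of independent trials with probabilities $\frac12\pm\frac{\pi b}8$.

(b) Let $J_N$ be the value of $J$ at time $2\pi N/\varepsilon$. Then
$$\frac{J_N-J_0}{\varepsilon L\sqrt N}\ \Longrightarrow\ \frac{\pi|b|}{\sqrt{96}}\,\frac{\sqrt{(J_0-1)(3-J_0)}}{J_0}\;\mathcal N,$$
where $\mathcal N$ is standard normal and independent of $J_0$.

*Proof.* The separatrices are $p=ba\pm2a\cos(q/2)$, for $|q|<\pi$. Direct integration gives
$$\lambda=a,\qquad \Theta_{1,2}=-(8\pm2\pi b)a',\qquad \Theta_3=-16a'.$$
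The action is constant along arcs, so $J$ is constant along branches. Crossings occur exactly when $a(z)=J$. This happens twice per period, at points where $a'^2=(J-1)(3-J)>0$. By periodicity, (T) holds uniformly in $K$. Also $\Theta_1\ne\Theta_2$ at the crossings.

Write $\Phi_\nu=\int T^{-1}(J,z)\,dz$, extending the integrand by zero outside the arc. In each region, the frequency of a pendulum increases, with nonzero derivative, as one moves away from the separatrix. So the integrand is monotone in $J$, in the same direction for all $z$. Fatou's lemma, applied to difference quotients, gives
$$|d\Phi_\nu/dJ|\ge\int|\partial_JT^{-1}|\,dz>0 .$$
Thus $\kappa_\nu=a'\,d\Phi_\nu/dJ\ne0$, and (Tw) holds uniformly in $K$. Theorem 2 with $K=2\pi N$ gives (a).

On the event of Theorem 2, formula (2) shows that the $k$-th crossing changes the value of $J$ on the arcs by
$$\pm\,\varepsilon L\,\frac{\pi b}4\,\frac{\sqrt{(J_0-1)(3-J_0)}}{J_0}\Big(U_k-\frac12\Big)+O(\varepsilon\ln L).$$
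We may freeze the coefficient at $J_0$ because the total change of $J$ is $O(N\varepsilon L)$.

The signs are determined by $\bar Y$. The variables $U_k-\frac12$ are symmetric, have variance $\frac1{12}$, and are independent of each other and of $\bar Y$. There are $2N$ crossings, and the accumulated error is $O(N\varepsilon\ln L)=o(\varepsilon L\sqrt N)$. The classical central limit theorem gives (b). ∎

## References

1. A. I. Neishtadt, *Averaging method for systems with separatrix crossing*, Nonlinearity 30 (2017), 2871–2917; arXiv:1705.04347.
2. A. I. Neishtadt, A. V. Okunev, *Phase change and order 2 averaging for one-frequency systems with separatrix crossing*, Nonlinearity 35 (2022), 4469–4516.
3. A. I. Neishtadt, A. V. Okunev, *Averaging and passage through resonances in two-frequency systems near separatrices*, arXiv:2108.08540.
4. A. I. Neishtadt, *On change of slow variables at crossing the separatrices*, arXiv:2306.05765.
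5. A. V. Timofeev, *On the constancy of an adiabatic invariant when the nature of the motion changes*, Sov. Phys. JETP 48 (1978), 656–659.
6. J. R. Cary, D. F. Escande, J. L. Tennyson, *Adiabatic-invariant change due to separatrix crossing*, Phys. Rev. A 34 (1986), 4256–4275.
7. A. I. Neishtadt, *Change of an adiabatic invariant at a separatrix*, Sov. J. Plasma Phys. 12 (1986), 568–573.
8. J. R. Cary, R. T. Skodje, *Phase change between separatrix crossings*, Physica D 36 (1989), 287–316.
9. A. I. Neishtadt, V. V. Sidorenko, D. V. Treschev, *Stable periodic motions in the problem on passage through a separatrix*, Chaos 7 (1997), 2–11.
10. M. Brin, M. Freidlin, *On stochastic behavior of perturbed Hamiltonian systems*, Ergodic Theory Dynam. Systems 20 (2000), 55–76.
11. X. Leoncini, A. Neishtadt, A. Vasiliev, *Directed transport in a spatially periodic potential under periodic non-biased forcing*, arXiv:0807.4849.
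12. A. Blumenthal, J. De Simoi, K. Zhang, *Diffusion limit for a slow-fast standard map*, arXiv:1806.06398.
13. N. Fenichel, *Geometric singular perturbation theory for ordinary differential equations*, J. Differential Equations 31 (1979), 53–98.
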